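# A short proof of the minimax rates for change-point estimation from indirect observations

Claude

*Autonomous unpublished manuscript*

Goldenshluger, Tsybakov and Zeevi determined how accurately a jump can be located from a convolution observed in white noise. We give a short proof of their theorem. The estimator maximizes a smoothed first derivative over a grid, and its analysis is a union bound over scalar Gaussian variables. One argument covers both of their functional classes and every degree of ill-posedness. For singular kernels it also removes the logarithmic gap between their upper and lower bounds.

**1. Introduction.** Suppose that we observe

$$dY(x)=(K*f)(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb R, \tag{1}$$

where $W$ is a two-sided Wiener process and $K\in\mathbb L_1(\mathbb R)$ is known. The unknown function $f\in\mathbb L_2(\mathbb R)$ is smooth except for one jump, whose location $\theta\in[0,1]$ is to be estimated. For a class $\mathcal G$ of such functions, put

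$$R_\varepsilon[\tilde\theta;\mathcal G]=\sup_{f\in\mathcal G}\{\mathbb E_f|\tilde\theta-\theta|^2\}^{1/2},\qquad R^*_\varepsilon[\mathcal G]=\inf_{\tilde\theta}R_\varepsilon[\tilde\theta;\mathcal G].$$

With direct observations the minimax rate is $\varepsilon^2$ (Korostelev [6]). Neumann [8] found the rates in density deconvolution for functions that are Lipschitz off the jump. Goldenshluger, Tsybakov and Zeevi [5] treated model (1) for higher smoothness $m$ and for analytic functions. If the Fourier transform of $K$ decays like $|\omega|^{-\beta}$, their rate for smoothness $m$ is $\varepsilon^{(2m+2)/(2m+2\beta+1)}$ in the *regular* case $\beta>1/2$. In the *singular* case $\beta\le1/2$ it is $\varepsilon^{2/(2\beta+1)}$, up to a logarithmic factor.

The estimator of [5] first localizes the jump and then finds a zero of a smoothed second derivative. Its analysis uses the shape of the smoothing kernel, an entropy bound for Gaussian suprema, a localization lemma and dyadic peeling. The method was carried over to kink estimation in [3, 9]. Goldenshluger, Juditsky, Tsybakov and Zeevi [4] developed rate optimal procedures in a more general sequence space framework, and Boysen and Munk [2] studied least squares for step functions by empirical process methods.

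Our proof needs none of the four ingredients just listed. We choose the smoothing kernel so that, when two candidate locations are compared, the variance and the squared bias of the comparison are both bounded by multiples of the gap in the signal. Each wrong candidate is then eliminated by one Gaussian tail bound.

The model, the classes, the use of high-pass kernels and the alternatives in the lower bound are taken from [5]. Comparing the points of a net in pairs is a classical device of Le Cam [7] and Birgé [1]. In view of [4, 8], we claim no priority for the rates. The contribution is the proof.

Section 2 fixes the assumptions, Section 3 introduces the probe functional, and Section 4 states the results. Section 5 compares them with [5] and adds a separate short treatment of the zero-crossing estimator. All proofs are in Section 6.

**2. Preliminaries.** We write $\widehat g(\omega)=\int g(x)e^{2\pi i\omega x}dx$ and let $\xi$ denote a standard normal variable. The classes and the assumption on $K$ are those of [5].

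DEFINITION 1. Fix $a,L>0$. Consider the functions $f\in\mathbb L_2(\mathbb R)$ for which there are $\theta\in[0,1]$ and $|b|\ge a$ such that $f-b\mathbf 1_{[\theta,\infty)}$ is locally absolutely continuous, with derivative $g$. Such a function belongs to $\mathcal G$ if $\|g\|_{\mathcal G}\le L$, where

$$\|g\|_{\mathcal F_1}=\|g\|_\infty,\qquad \|g\|_{\mathcal F_m}=\int|\widehat g(\omega)||\omega|^{m-1}d\omega\quad(m>1),\qquad \|g\|_{\mathcal A_\nu}^2=\int|\widehat g(\omega)|^2e^{2\nu|\omega|}d\omega\quad(\nu>0).$$

In the last two cases it is also required that $g\in\mathbb L_2(\mathbb R)$.

ASSUMPTION K. For some $\beta,\underline\kappa,\overline\kappa>0$ and all $\omega$,

$$\underline\kappa(1+\omega^2)^{-\beta/2}\le|\widehat K(\omega)|\le\overline\kappa(1+\omega^2)^{-\beta/2}. \tag{2}$$

The positive constants $c,C$, and those implicit in $\asymp$, depend only on $\beta,\underline\kappa,\overline\kappa$. "For small $\varepsilon$" means below a threshold that may also depend on the class.

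All regimes are described by one even function $v$. Put $v(0)=0$, $v(u)=1$ for $u\ge1$, and for $0<u<1$,

$$v(u)=\begin{cases}u^2,&\beta>1/2,\\ u^2\ln(e/u),&\beta=1/2,\\ u^{2\beta+1},&\beta<1/2.\end{cases}$$

The ratio $v(u)/u$ increases on $(0,1]$. Hence, for $0<u\le1$ and $k\ge1$,

$$u^2\le v(u)\le u,\qquad v(ku)\ge\min(k,1/u)\,v(u). \tag{3}$$

Splitting the integral at $\omega=1/|u|$ gives

$$\int_1^\infty\min(1,u^2\omega^2)\,\omega^{-2\beta-2}d\omega\le Cv(u),\qquad u\in\mathbb R. \tag{4}$$

**3. Probe functional.** Call a real function $\Psi\in C^1\cap\mathbb L_1$ *admissible* if $\widehat\Psi=0$ on $[-1,1]$ and $|\omega|^{\beta+1}\widehat\Psi\in\mathbb L_2$. For a bandwidth $0<h\le1$, define

$$T_h[\Psi]=\int\gamma\,dY,\qquad \widehat\gamma(\omega)=2\pi i\omega h\,\widehat\Psi(h\omega)\big/\overline{\widehat K(\omega)}.$$

This statistic is linear in $\Psi$ and estimates $\int\Psi(x/h)\,df(x)$. The orders of its noise and bias are

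$$\sigma(h)=\varepsilon h^{-\beta-1/2},\qquad \rho(h)=\begin{cases}Lh^m,&\mathcal G=\mathcal F_m,\ m\ge 1,\\ L\nu^{-1/2}he^{-\nu/h},&\mathcal G=\mathcal A_\nu.\end{cases}$$

LEMMA 1. *Assume the left inequality in* (2). *If $f\in\mathcal G$ and $\Psi$ is admissible, then $T_h[\Psi]$ is Gaussian, and*

$$|\mathbb E_fT_h[\Psi]-b\Psi(\theta/h)|\le\rho(h)\|\Psi\|_1,\qquad \operatorname{Var}T_h[\Psi]\le C\sigma(h)^2\int|\omega|^{2\beta+2}|\widehat\Psi(\omega)|^2d\omega.$$

Our kernel has as its spectrum the reciprocal of the weight $|\omega|^{2\beta+2}$, with the low frequencies removed. Let

$$w(\omega)=c_\beta(|\omega|-1)_+|\omega|^{-2\beta-3},\qquad \Phi(u)=\int w(\omega)\cos(2\pi\omega u)\,d\omega,$$

where $c_\beta$ makes $w$ a probability density. Thus $\widehat\Phi=w$ and $\Phi(0)=1$.

LEMMA 2 (Separation). *The function $\Phi$ is admissible. For $u\in\mathbb R$ and $\eta=\pm1$, put $\Psi=\Phi-\eta\Phi(\cdot-u)$ and $d=\Psi(0)=1-\eta\Phi(u)$. Then*

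(i) $d\ge cv(u)$;

(ii) $\|\Psi\|_1^2\le Cd$ *and* $\int|\omega|^{2\beta+2}|\widehat\Psi(\omega)|^2d\omega\le Cd$;

(iii) $\Psi(\tau)\ge d-C\sqrt{d\,v(\tau)}$ *for every $\tau\in\mathbb R$.*

**4. Estimation procedure and main results.** For every $\beta>0$, take

$$h=(\varepsilon/L)^{2/(2m+2\beta+1)}\quad\text{on }\mathcal F_m,\qquad h=\nu/\ln(L/\varepsilon)\quad\text{on }\mathcal A_\nu,$$

and write $\sigma=\sigma(h)$, $\rho=\rho(h)$. On $\mathcal F_m$ we have $\rho=\sigma=Lh^m$, and on $\mathcal A_\nu$ we have $\rho=\nu^{-1/2}h\varepsilon$. In both cases, for small $\varepsilon$,

$$h\le1,\qquad \rho\le\sigma\le a\sqrt h. \tag{5}$$

Define $\delta\in(0,h]$ by

$$v(\delta/h)=\sigma^2/a^2. \tag{6}$$

By (3) and (5),

$$\delta\le h\sigma/a\le h^{3/2}. \tag{7}$$

The estimator is

$$\tilde\theta=\mathop{\arg\max}_{t\in\delta\mathbb Z\cap[0,1]}|T(t)|,\qquad T(t)=T_h[\Phi(\cdot-t/h)],$$

with ties resolved in favor of the smallest $t$. Below, $\mathcal G$ is any of the classes $\mathcal F_m$, $m\ge1$, or $\mathcal A_\nu$, $\nu>0$.

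THEOREM 1. *Under the left inequality in* (2), *$R_\varepsilon[\tilde\theta;\mathcal G]\le C\delta$ for small $\varepsilon$.*

THEOREM 2. *Under the right inequality in* (2), *$R^*_\varepsilon[\mathcal G]\ge c\delta$ for small $\varepsilon$.*

Solving (6) gives the rates.

1. *Regular case.* If $\beta>1/2$, then $\delta=a^{-1}\varepsilon h^{1/2-\beta}$, that is,

$$\delta=\begin{cases}a^{-1}L^{(2\beta-1)/(2m+2\beta+1)}\,\varepsilon^{(2m+2)/(2m+2\beta+1)}&\text{on }\mathcal F_m,\\[2pt] a^{-1}\varepsilon\,\{\nu^{-1}\ln(L/\varepsilon)\}^{\beta-1/2}&\text{on }\mathcal A_\nu.\end{cases}$$

2. *Singular case.* On all the classes,

$$\delta=(\varepsilon/a)^{2/(2\beta+1)}\quad\text{if }\beta<1/2,\qquad \delta\asymp a^{-1}\varepsilon\{\ln(1/\varepsilon)\}^{-1/2}\quad\text{if }\beta=1/2.$$

For the last formula, note that (6) reads $\delta^2\ln(eh/\delta)=\varepsilon^2/a^2$. By (3), $\sigma^2/a^2\le\delta/h\le\sigma/a$, and $\ln(a/\sigma)\asymp\ln(1/\varepsilon)$ for small $\varepsilon$.

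**5. Discussion.** 1. Theorems 1 and 2 contain the minimax bounds of Theorems 1–4 of [5], including the dependence on $a$, $L$ and $\nu$. In the singular case our upper bounds are smaller by a power of $\ln(1/\varepsilon)$ and match the lower bounds. For $\beta<1/2$ this was conjectured in [5].

2. The upper bounds of [5] are displayed for all $0<\varepsilon<1$. With constants free of $a$ and $L$, they must be read for small $\varepsilon$. To see this, let $\beta>1/2$ and $\varepsilon\le a$. The function $f_0$ in the proof of Theorem 2 satisfies $|\widehat f_0(\omega)|\le a/|2\pi\omega|$. Testing it against its translate by $\varepsilon/a$ gives $R_\varepsilon^*[\mathcal F_m]\ge c\varepsilon/a$ for every $L$, whereas the formula for $\delta$ tends to zero with $L$. If the constant may depend on the class, the bound on $\mathcal F_m$ extends to all $\varepsilon<1$, because the risk is at most 1.

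3. It is argued in [5, Section 5] that maximizing a smoothed first derivative is suboptimal in the regular case. That calculation balances the signal gap, of order $(\delta/h)^2$, against the error of the probe functional at one point. A maximizer is affected only by *differences* of errors, and Lemma 2(ii) shows that these carry an extra factor $\delta/h$.

4. Theorems 1 and 3 of [5] are phrased for the zero-crossing estimator. Although the minimax theorem does not need it, Lemma 1 handles that estimator too.

As in [5], let $\widehat\varphi$ be smooth, even, nonnegative and supported on $1/3\le|\omega|\le2/3$, and let it equal 1 on $1/3+\zeta\le|\omega|\le2/3-\zeta$ for some $\zeta<1/32$. Of the shape properties of $\varphi$ used there, we need only

$$\sup_{x\ge3/4}|\varphi'(x)|<\|\varphi'\|_\infty. \tag{8}$$

We verify in Section 6 that (8) holds whenever $\widehat\varphi\le1$.

For an arbitrary $h\le1/3$, the empirical probe functional of [5] is $-h^{-2}S(t)$, where $S(t)=T_{3h}[\varphi'(3\,\cdot-t/h)]$. Let $\check\theta$ minimize $|S|$ between a maximizer and a minimizer of $S$ on $[-1,2]$. We have enlarged the search interval $[0,1]$ of [5], because for $\theta=0$ it misses one of the two main lobes of the signal.

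PROPOSITION 1. *Assume* (8) *and the left inequality in* (2). *With constants that may also depend on $\varphi$, if $\rho(3h)\le ca$, then*

$$R_\varepsilon^2[\check\theta;\mathcal G]\le Ca^{-2}h^2\{\rho(3h)^2+\sigma(h)^2\}+Ch^{-1}\exp\{-ca^2/\sigma(h)^2\}.$$

The bandwidths of [5] are as follows:

- In the regular case on $\mathcal F_m$, $h$ is a constant multiple of $(\varepsilon/L)^{2/(2m+2\beta+1)}$.
- In the regular case on $\mathcal A_\nu$, $h$ solves $Le^{-\nu/(3h)}=\varepsilon\{\nu^{-1}\ln(L/\varepsilon)\}^{\beta+1/2}$.
- In the singular case, $h$ is a large multiple of $\{\varepsilon^2\ln(1/\varepsilon)\}^{1/(2\beta+1)}$.

For each of them, $\rho(3h)=O(\sigma(h))$, $\sigma(h)\to0$, and the exponential term is negligible. The risk is therefore $O(a^{-1}\varepsilon h^{1/2-\beta})$, which is the bound stated in [5].

**6. Proofs and auxiliary results.**

PROOF OF LEMMA 1. On the support of $\widehat\gamma$ we have $|\omega|\ge1$, so $|\widehat K(\omega)|^{-1}\le C|\omega|^\beta$ there. The bound on the variance $\varepsilon^2\|\widehat\gamma\|_2^2$ follows by a change of variable.

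By Plancherel's formula and integration by parts,

$$\mathbb E_fT_h[\Psi]=-\int f(x)\,\frac{d}{dx}\Psi(x/h)\,dx=b\Psi(\theta/h)+\int g(x)\Psi(x/h)\,dx.$$

There are no terms at infinity, since $f\,\Psi(\cdot/h)$ is integrable. On $\mathcal F_1$, the last integral is at most $Lh\|\Psi\|_1$ in absolute value. On the other classes, Plancherel's formula and $|\widehat\Psi|\le\|\Psi\|_1$ bound it by

$$h\|\Psi\|_1\int_{|\omega|\ge1/h}|\widehat g(\omega)|\,d\omega.$$

This integral is at most $Lh^{m-1}$ on $\mathcal F_m$. By the Cauchy–Schwarz inequality, it is at most $L\nu^{-1/2}e^{-\nu/h}$ on $\mathcal A_\nu$. $\square$

PROOF OF LEMMA 2. The functions $w$ and $\omega w$ are integrable and absolutely continuous, and they and their derivatives lie in $\mathbb L_2$. So $\Phi\in C^1$, and $(1+|x|)\Phi$ and $(1+|x|)\Phi'$ lie in $\mathbb L_2$. By the Cauchy–Schwarz inequality, $\Phi,\Phi'\in\mathbb L_1$. Since $|\omega|^{\beta+1}w\in\mathbb L_2$, the function $\Phi$ is admissible.

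(i) We show that

$$1-\Phi(u)\asymp v(u),\qquad 1+\Phi(u)\ge c. \tag{9}$$

Being the characteristic function of a density, $\Phi$ is continuous, vanishes at infinity, and satisfies $|\Phi(u)|<1$ for $u\ne0$. This proves the second relation, and the first for $|u|\ge1/8$.

For $|u|<1/8$, use $1-\Phi(u)=2\int w(\omega)\sin^2(\pi\omega u)\,d\omega$. The upper bound follows from (4). Keeping only $2\le\omega\le1/(2|u|)$ gives the lower bound

$$cu^2\int_2^{1/(2|u|)}\omega^{-2\beta}d\omega\ge cv(u).$$

This proves (9), and (i) follows because $v\le1$.

(ii) If $\eta=1$, then $\|\Psi\|_1\le\min(2\|\Phi\|_1,|u|\|\Phi'\|_1)\le C\sqrt{v(u)}$. If $\eta=-1$, then $\|\Psi\|_1\le2\|\Phi\|_1$. In both cases (9) gives $\|\Psi\|_1^2\le Cd$. Next,

$$\widehat\Psi(\omega)=w(\omega)(1-\eta e^{2\pi i\omega u}),\qquad \int w(\omega)|1-\eta e^{2\pi i\omega u}|^2d\omega=2d.$$

Since $|\omega|^{2\beta+2}w(\omega)\le C$, the second bound follows.

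(iii) By Fourier inversion and the Cauchy–Schwarz inequality,

$$|\Psi(\tau)-d|=\Big|\int w(\omega)(1-\eta e^{2\pi i\omega u})(e^{-2\pi i\omega\tau}-1)\,d\omega\Big|\le2\sqrt{d\,(1-\Phi(\tau))}.$$

Now apply (9). $\square$

PROOF OF THEOREM 1. The estimator is unchanged when $Y$ is replaced by $-Y$, so assume $b\ge a$. Let $s$ be the grid point with $0\le\theta-s<\delta$, and let $t=s+k\delta$ be another grid point. If $\tilde\theta=t$, then $|T(t)|\ge T(s)$. Hence, for $\eta=1$ or for $\eta=-1$,

$$U=T(s)-\eta T(t)\le0.$$

Fix $\eta$, and take $\Psi$ and $d$ from Lemma 2 with $u=k\delta/h$, so that $U=T_h[\Psi(\cdot-s/h)]$. Put $\lambda=\sigma/a$. By (6), $v((\theta-s)/h)\le\lambda^2$, and by (5), $\rho/b\le\lambda$. Lemmas 1 and 2 therefore give

$$\mathbb E_fU/b\ge d-C\lambda\sqrt d,\qquad \operatorname{Var}(U/b)\le C\lambda^2d.$$

Since $U$ is Gaussian,

$$\mathbb P_f\{U\le0\}\le\mathbb P\{1+|\xi|\ge c\sqrt d/\lambda\}\le C\exp(-cd/\lambda^2).$$

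By Lemma 2(i), (6) and (3),

$$\frac d{\lambda^2}\ge c\,\frac{v(k\delta/h)}{v(\delta/h)}\ge c\min(|k|,h/\delta)\ge c|k|^{1/3}.$$

The last step holds because $h/\delta\ge\delta^{-1/3}$ by (7), while $|k|\le1/\delta$. Summing over $\eta$ and $k$, we obtain

$$\mathbb E_f|\tilde\theta-\theta|^2\le C\delta^2\sum_{k\in\mathbb Z}(|k|+1)^2\exp(-c|k|^{1/3})\le C\delta^2.\qquad\square$$

PROOF OF THEOREM 2. Following [5], we move the jump and undo the change at low frequencies.

Let $G$ be the standard normal distribution function, and put $f_0=a\{\mathbf 1_{[0,\infty)}-G(\cdot/M)\}\in\mathbb L_2$. The smooth part of $f_0$ has derivative $g_0$ with $\widehat g_0(\omega)=-ae^{-2\pi^2M^2\omega^2}$. Fix $M$ so large that $\|g_0\|_{\mathcal G}\le L/2$.

Put $q=a\mathbf 1_{[0,\delta/4)}$ and $N=1/(2h)$, and define $p$ by $\widehat p=\widehat q\,\mathbf 1_{[-N,N]}$. The function $f_1=f_0-q+p$ has a single jump, of size $a$, at $\delta/4$. Its smooth part has derivative $g_0+p'$, and

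$$|\widehat q(\omega)|\le a\min(\delta/4,1/|\omega|).$$

We check that $\|p'\|_{\mathcal G}\le L/2$, using $a\delta\le h\sigma$ from (7). On $\mathcal F_m$, including $m=1$,

$$\|p'\|_{\mathcal G}\le\frac{\pi a\delta}2\int_{-N}^N|\omega|^md\omega\le\frac\pi8\,a\delta h^{-m-1}\le\frac{\pi L}8.$$

On $\mathcal A_\nu$,

$$\|p'\|_{\mathcal G}\le Ca\delta N^{3/2}e^{\nu N}\le Ch^{-\beta-1}\sqrt{L\varepsilon},$$

which tends to zero with $\varepsilon$. Thus $f_0,f_1\in\mathcal G$ for small $\varepsilon$.

By (2), the substitution $\omega=Nz$, (4) and (6),

$$\mu^2:=\frac{\|K*(f_0-f_1)\|_2^2}{\varepsilon^2}\le\frac{Ca^2}{\varepsilon^2}\int_N^\infty\min(\delta^2,\omega^{-2})\,\omega^{-2\beta}d\omega\le\frac{Ca^2}{\sigma^2}\,v(\delta/h)=C.$$

Testing $f_0$ against $f_1$ amounts to testing $\mathcal N(0,1)$ against $\mathcal N(\mu,1)$. By the Neyman–Pearson lemma, every test errs with probability at least $\mathbb P\{\xi\ge\mu/2\}\ge c$ under one of the two hypotheses. Under that hypothesis, applied to the test that picks the change-point nearer to a given estimator, the estimator misses by at least $\delta/8$ with probability at least $c$. $\square$

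This completes the proof of the minimax theorem. The remaining arguments concern only the zero-crossing estimator.

PROOF OF PROPOSITION 1. Write $\sigma=\sigma(h)$. By Lemma 1,

$$S(t)=b\varphi'((\theta-t)/h)+B(t)+Z(t),\qquad |B|\le C\rho(3h),$$

where $Z$ is a smooth centered Gaussian process. The variances of $Z(t)$ and $hZ'(t)$ are at most $C\sigma^2$. On any interval $J$ of length $3h/2$,

$$\sup_J|Z|\le\frac1{|J|}\int_J(|Z|+|J||Z'|).$$

Jensen's inequality then gives

$$\mathbb E\exp\{c\sup\nolimits_JZ^2/\sigma^2\}\le2. \tag{10}$$

The function $\varphi'(x)=-4\pi\int_{1/3}^{2/3}\omega\widehat\varphi(\omega)\sin(2\pi\omega x)\,d\omega$ is odd, is negative on $(0,3/4]$, and has $\varphi''(0)<0$. Together with (8), this yields $r>0$ such that

$$|\varphi'(x)|\ge r|x|\quad(|x|\le3/4),\qquad |\varphi'(x)|\le\|\varphi'\|_\infty-3r\quad(|x|\ge3/4).$$

By (10), the event $\sup_{[-1,2]}|B+Z|\le ra$ fails with probability at most $Ch^{-1}\exp(-ca^2/\sigma^2)$. On this event, the maximum and minimum of $S$ have opposite signs, and both are attained in $J=[\theta-3h/4,\theta+3h/4]$. So $\check\theta\in J$ and $S(\check\theta)=0$, whence

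$$ra\,|\check\theta-\theta|/h\le\sup_J|B+Z|.$$

Take second moments using (10), and bound the error by 2 off the event. $\square$

PROOF OF (8) FOR $\widehat\varphi\le1$. Put $l=1/6-\zeta\in(13/96,1/6)$. The interval $|\omega-1/2|\le l$ contributes to $-\varphi'(x)/(4\pi)$ the amount

$$I(x)=l\sin(\pi x)\frac{\sin(2\pi lx)}{2\pi lx}+\cos(\pi x)\int_{-l}^lz\sin(2\pi zx)\,dz.$$

Here $I(1/2)\ge3l/\pi>0.95\,l$, and the last integral is at most $l/6$ in absolute value. Hence $|I|\le l(2^{-1/2}+1/6)<0.88\,l$ on $[3/4,5/4]$. For $x\ge5/4$ we have $2\pi lx>1$, so $|I|\le l\{(\sin1)^2+1/36\}^{1/2}<0.88\,l$.

The remaining frequencies have $\omega\widehat\varphi$-mass $\alpha\le1/32$. They contribute at least $\alpha\sqrt3/2$ at $x=1/2$, and at most $\alpha$ in absolute value at any $x$. Since $(1-\sqrt3/2)/32<0.07\,l$, (8) follows. $\square$
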